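\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{How Many States Can Sustain\\ Machine-Learned Trust?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In how many payoff states can players cooperate when their beliefs come from an algorithm that pays a cost $c$ for each category it uses? For an overlapping-generations trust game with $n$ generic payoff states, Spiegler (2025) showed that the number $m$ of cooperative states in a strong ML equilibrium satisfies $2cm^{3}\leq 1$. I prove that $2cnm^{2}<1$ whenever $m\geq 2$. Apart from small cases, this bound is optimal to within one state. Without genericity, the largest possible number is asymptotically $\min\{n,I^{2}/(8c^{2}n^{2})\}$, where the constant $I$ is determined by an integral equation. For $n\geq 2$, some set of payoff states admits trust if and only if $c<(n-1)/n^{2}$.
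\end{abstract}

\section{Introduction}

Long-run cooperation requires players to distinguish what follows trust from what follows distrust. When their forecasts are supplied by a machine-learning (ML) algorithm that is penalized for complexity, each such distinction must be justified by a better fit to the data. These data are produced by the players themselves. How many distinctions survive, and how much cooperation can they support?

Spiegler (2025) introduced a model in which this question can be posed exactly. His central result (Proposition 2 of that paper) says that for generic payoffs, cooperation in $m$ payoff states is impossible when $2cm^{3}>1$, where $c$ is the penalty per category. He points out that the bound is not tight, since its proof treats the frequencies of contingencies as free, whereas equilibrium play determines them. This paper takes that dependence into account and derives sharp bounds, with and without genericity.\bigskip

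\noindent\textit{Preview of model and results}

\noindent Each player in an infinite sequence decides whether to trust his successor. The cost of trust is one of $n$ equally likely payoff states. Beliefs are averages of actual behavior over the cells of a partition, which minimizes squared prediction error plus $c$ times the number of cells. The solution concept is Spiegler's strong ML equilibrium. There are three main findings.

First, for generic payoffs, cooperation in $m\geq 2$ states requires
\[
m<L:=\frac{1}{\sqrt{2cn}}.
\]
This improves the earlier bound on $c$ by the factor $n/m$, which can be arbitrarily large. Conversely, for $3\leq m\leq n$, cooperation in $m$ states is sustainable on an open set of payoffs once $L>m\sqrt{(m-1)/(m-2)}$. The two statements confine the maximal number of cooperative states to two consecutive integers when $n\geq3$ and $L>5$. The bound is also asymptotically attained by randomly drawn payoffs, when $n^{-3}\ll c\ll n^{-1}$.

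Second, without genericity the answer has a different order of magnitude. As $m\to\infty$, the largest penalty compatible with $m$ cooperative states is asymptotic to $I/(2n\sqrt{2m})$, rather than $1/(2nm^{2})$. The constant $I$ comes from an integral equation that encodes the long-run frequencies of play.

Third, for $n\geq2$ and whatever the payoffs, there is no trust at all when $c\geq (n-1)/n^{2}$, and this threshold is exact. Spiegler showed that for fixed $c$ and generic payoffs, the cooperation rate tends to zero as $n$ grows. In fact it equals zero as soon as $n\geq 1/c$.\bigskip

\noindent\textit{Related literature}

\noindent The model is Spiegler's (2025). So are two ideas that I use throughout: testing a partition by merging two cells, and representing cooperative states as edges of a graph on the cells, which is a forest for generic payoffs. I know of no subsequent improvement of his bound.

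Beliefs that average behavior over cells go back to Jehiel (2005). Jehiel and Weber (2025) let a partition of fixed size minimize prediction error, and observe that contingencies are then assigned to the nearest cell average. Spiegler and Waizmann (2026) select partitions by cross-validation in static games. These papers do not address the counting problem studied here.

I also borrow standard tools from cluster analysis: Ward's (1963) formula for the cost of a merger, and Hartigan's (1975) single-point reassignment test. Telgarsky and Vattani (2010) study the sense in which this test is stricter than assignment to the nearest average. Describing a fine partition by a density of cells is familiar from quantization theory (see Gray and Neuhoff (1998)). In that theory the distribution of the data is given, whereas here it depends on the cells.

\section{A Model}

A payoff state $\theta$ is drawn once, uniformly from a set $\Theta\subset(0,1)$ with $n$ elements. Player $t=1,2,\ldots$ observes $\theta$ and his predecessor's action $h\in\{0,1\}$, chooses $a_{t}\in\{0,1\}$, and earns $a_{t+1}-\theta a_{t}$. A pair $(\theta,h)$ is a \textit{contingency}. All players use the same strategy, and $\sigma(\theta,h)$ is the probability of action $1$. The long-run cooperation rate in state $\theta$ is
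\begin{equation}
r(\theta)=\frac{\sigma(\theta,0)}{\sigma(\theta,0)+1-\sigma(\theta,1)},
\label{rate}
\end{equation}
with the convention $r(\theta)=1/2$ when the denominator vanishes. The state is \textit{cooperative} if $r(\theta)>0$. The long-run distribution over contingencies is $p_{\sigma}(\theta,1)=r(\theta)/n$, $p_{\sigma}(\theta,0)=(1-r(\theta))/n$.

Given a partition $\Pi$ of the contingencies, let $\hat\sigma(\theta,h)$ be the $p_{\sigma}$-weighted average of $\sigma$ over the cell that contains $(\theta,h)$. I call this average the cell's \textit{center}. For $c>0$, the partition is \textit{ML-optimal} if it minimizes
\[
V(\Pi)=c|\Pi|+\sum_{\theta,h}p_{\sigma}(\theta,h)\,[\hat\sigma(\theta,h)-\sigma(\theta,h)]^{2}.
\]
It is \textit{strongly} ML-optimal if, in addition, every contingency (even one of probability zero) lies in a cell whose center is nearest to $\sigma(\theta,h)$.

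\begin{definition}[Spiegler (2025)]
A pair $(\sigma,\Pi)$ is an ML equilibrium (MLEQ) if $\Pi$ is ML-optimal, and every action that $\sigma$ plays with positive probability at $(\theta,h)$ maximizes $\hat\sigma(\theta,a)-\theta a$ over $a$. It is a strong ML equilibrium (SMLEQ) if $\Pi$ is strongly ML-optimal.
\end{definition}

Call $\Theta$ \textit{generic} if distinct subsets of $\Theta$ have distinct sums. This is the property on which the earlier bound relies. It holds on an open dense set of full measure.\bigskip

\noindent\textit{Necessary conditions}

\noindent I refer to $\sigma(\theta,h)$ as the \textit{position} of a contingency and to $np_{\sigma}(\theta,h)$ as its \textit{mass}. Thus, each state has total mass one, and $nV$ equals $cn|\Pi|$ plus the mass-weighted squared error. Number the cells $0,\ldots,N$ in increasing order of their centers $\mu_{k}$. Let $M_{k}$ be the mass of cell $k$, and write
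\[
d_{k}=\mu_{k+1}-\mu_{k},\qquad \psi(a,b)=\frac{ab}{a+b}.
\]
The following two lemmas collect known facts. Their proofs, like all others, are in the Appendix.

\begin{lemma}\label{lem:opt}
In an ML-optimal partition, all cells have positive mass, and:

\noindent(i) $\psi(M_{k},M_{k+1})\,d_{k}^{2}\geq cn$ for $k=0,\ldots,N-1$.

\noindent(ii) If a contingency in cell $j$ has position $y$ and mass $\ell\in(0,M_{j})$, then for every $k\neq j$,
\[
\frac{M_{j}}{M_{j}-\ell}(y-\mu_{j})^{2}\leq\frac{M_{k}}{M_{k}+\ell}(y-\mu_{k})^{2}.
\]
(iii) A contingency of positive mass is strictly closer to its own center than to any other.
\end{lemma}

\begin{lemma}\label{lem:graph}
In an SMLEQ, a non-cooperative state puts all its mass at position $0$, in cell $0$. A cooperative state satisfies $\hat\sigma(\theta,1)-\hat\sigma(\theta,0)=\theta$ and $\sigma(\theta,1)>\sigma(\theta,0)$. Regard each cooperative state as an edge that joins the cells of its two contingencies. The resulting graph has no loops or parallel edges, and it is a forest if $\Theta$ is generic.
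\end{lemma}

\noindent\textit{A sufficient condition}

\noindent ML-optimality is a global requirement. However, when behavior is constant within cells, it can be verified by looking at neighboring cells only.

\begin{lemma}\label{lem:suff}
Partition the contingencies into the level sets of $\sigma$. If all cells have positive mass and $\psi(M_{k},M_{k+1})d_{k}^{2}\geq cn$ for every $k$, this partition is strongly ML-optimal. If the inequalities are strict, every coarsening into blocks of consecutive cells has a strictly higher value of $V$.
\end{lemma}

This gives a recipe for equilibria, which I call the \textit{pair construction}. Take points $0<z_{1}<\cdots<z_{K}<1$, and $m\leq n$ pairs of them that cover all points and have distinct differences. For each pair $j<k$, introduce the state $\theta=z_{k}-z_{j}$, and set $\sigma(\theta,0)=z_{j}$ and $\sigma(\theta,1)=z_{k}$. Add $n-m$ arbitrary further states, in which $\sigma=0$. Under the level-set partition, beliefs are correct. Players are indifferent in the first $m$ states and strictly prefer action $0$ in the others. Hence, if the inequalities of Lemma \ref{lem:suff} hold, we have an SMLEQ with exactly $m$ cooperative states.

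\section{Examples}

The two examples in this section show the patterns of cooperation behind the generic and the non-generic bounds.

\subsection{Example I: A Chain}

Let $n=m\geq3$. Apply the pair construction to $m+1$ points and the pairs $\{k,k+1\}$, choosing the gaps so that $\Theta$ is generic. As $z_{k}\to(k-1)/m$, the cooperation rate of the $k$th pair tends to $(k-1)/(m-1)$. The two extreme cells then have limiting mass $1$, and all other cells have limiting mass $(m-2)/(m-1)$. All states can therefore be cooperative when
\[
2cm^{3}<\frac{m-2}{m-1}.
\]
So the bound $2cm^{3}\leq1$ is asymptotically correct when $m=n$. We will see that it is far from correct when $m$ is much smaller than $n$.

\subsection{Example II: All Pairs}

Take the four points $\frac{1}{11},\frac{3}{11},\frac{6}{11},\frac{10}{11}$ and all six pairs, so that $n=m=6$ and
\[
\Theta=\left\{\tfrac{2}{11},\tfrac{3}{11},\tfrac{4}{11},\tfrac{5}{11},\tfrac{7}{11},\tfrac{9}{11}\right\}.
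\]
By (\ref{rate}), the cells have masses $\frac{20}{9},\frac{71}{72},\frac{115}{168},\frac{59}{28}$. The three values of $\psi(M_{k},M_{k+1})d_{k}^{2}$ all exceed $0.022$. We thus have an SMLEQ at $c=1/300$, although $2cm^{3}=1.44$.

Arithmetic coincidences among the costs help cooperation in two ways. They allow $K$ cells to serve $K(K-1)/2$ states, and they make each cell heavier, hence more costly to merge.

\section{General Results}

\noindent\textit{Generic payoffs}

\noindent Recall that $L=1/\sqrt{2cn}$. The first result is the new bound.

\begin{proposition}\label{prop:generic}
Let $\Theta$ be generic and $m\geq2$. If $2cnm^{2}\geq1$, no SMLEQ has $m$ or more cooperative states. Moreover, if $n\geq2$ and all $n$ states are cooperative in some SMLEQ, then $L>n+0.4$.
\end{proposition}

The order of magnitude has a simple explanation. Non-cooperative states are all pooled in the lowest cell. At least $m$ other cells must therefore share a probability of at most $m/n$. A typical cell has probability $1/n$ and lies at distance $1/m$ from its neighbor, so merging the two adds about $1/(2nm^{2})$ to the error.

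This reasoning misses the stated bound by a fraction of a state, because the extreme cells have only one neighbor. The proof closes the gap by using (\ref{rate}). A contingency whose position is near $0$ or $1$ tends to repeat itself, so it absorbs most of its state's mass. The edges at the two extreme cells thus divert mass from the interior cells, which need it in order to remain separate.

The next result shows that very little slack remains.

\begin{proposition}\label{prop:attain}
In each of the following cases, there is a non-empty open set of $n$-element sets $\Theta$ that admit an SMLEQ with exactly $m$ cooperative states:

\noindent(i) $3\leq m\leq n$ and $2cnm^{2}<(m-2)/(m-1)$;

\noindent(ii) $m$ and $n-m$ exceed a certain absolute constant, and $L\geq m+0.08$.
\end{proposition}

\begin{corollary}\label{cor:two}
Let $n\geq3$ and $L>5$. The maximal number of cooperative states, over all generic $\Theta$ and all SMLEQ, is either $\min\{n,\lceil L\rceil-1\}$ or $\min\{n,\lceil L\rceil-2\}$.
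\end{corollary}

When $L$ and $n-L$ are large, part (ii) decides between these two values for most $L$. The answer is exactly $\lfloor L\rfloor$ whenever the fractional part of $L$ is at least $0.08$. At the other extreme, where all states are to be cooperative, the critical value of $L$ lies between $n+0.4$ and $n+0.5+O(1/n)$.\bigskip

\noindent\textit{Arbitrary payoffs}

\noindent Example II shows that genericity cannot simply be deleted from Proposition \ref{prop:generic}. The following bound holds without it.

\begin{proposition}\label{prop:any}
(i) For every $\Theta$, every SMLEQ has fewer than $1/(cn)^{2}$ cooperative states.

\noindent(ii) Let $n\geq2$. Some $\Theta$ admits an SMLEQ with a cooperative state if and only if $c<(n-1)/n^{2}$. In that case, every $\Theta$ whose largest element is close enough to $1$ does.
\end{proposition}

In particular, the overall cooperation rate $\sum_{\theta}p_{\sigma}(\theta,1)$ is always below $1/(c^{2}n^{3})$, and it is zero when $n\geq1/c$.

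The exponent in part (i) is optimal. To identify the asymptotically optimal constant, define for $0\leq x<y\leq1$
\[
w(x,y)=\frac{1-y}{x+1-y},\qquad w(y,x)=\frac{x}{x+1-y},
\]
and set $w=1/2$ on the diagonal and at $(0,1)$ and $(1,0)$. By (\ref{rate}) and Lemma \ref{lem:graph}, in a cooperative state, $w(x,y)$ is the mass of a contingency at position $x$ when the other contingency is at position $y$.

\begin{lemma}\label{lem:phi}
There is a unique strictly positive continuous function $\phi$ on $[0,1]$ such that
\begin{equation}
\phi(x)^{2}=\int_{0}^{1}w(x,y)\phi(y)\,dy.
\label{phi}
\end{equation}
Every bounded measurable $f\geq0$ with $f(x)^{2}\leq\int_{0}^{1}w(x,y)f(y)\,dy$ almost everywhere satisfies $f\leq\phi$ almost everywhere. The number $I=\int_{0}^{1}\phi$ satisfies $1-\ln2\leq I<1/2$.
\end{lemma}

\begin{proposition}\label{prop:sharp}
Let $\bar c(n,m)$ be the supremum of the values of $c$ for which some $n$-element set $\Theta$ admits an SMLEQ with at least $m$ cooperative states. As $m\to\infty$, uniformly in $n\geq m$,
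\[
\bar c(n,m)=(1+o(1))\,\frac{I}{2n\sqrt{2m}}.
\]
When $n\to\infty$ and $cn\to0$, the maximal number of cooperative states over all $\Theta$ and all SMLEQ is
\[
(1+o(1))\min\left\{n,\ \frac{I^{2}}{8c^{2}n^{2}}\right\}.
\]
\end{proposition}

Equation (\ref{phi}) has a direct interpretation. In the extremal equilibria, nearly every pair of cells serves a state, and $\phi$ is the scaled density of centers. The right-hand side is the mass that a cell at $x$ receives. The left-hand side is the mass it needs in order to resist a merger with its neighbor. If mass could be spread evenly across cells, the constant would be $1/2$. The inequality $I<1/2$ reflects the tendency of long-run play to starve the middle cells. The proof of Lemma \ref{lem:phi} provides a geometrically convergent iteration for $\phi$. A rough calculation suggests $I\approx0.45$, a figure that I neither prove nor use.

\section{Two Variations}

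This section examines the role of two features of the analysis: the freedom to choose $\Theta$ in the constructions, and the strong version of ML equilibrium.

\subsection{Random Costs}

The costs in Proposition \ref{prop:attain} are tailored to the equilibrium. When there are many more states than the bound permits to be cooperative, no tailoring is needed.

\begin{proposition}\label{prop:random}
Let $\Theta$ consist of $n$ independent uniform draws from $(0,1)$. Suppose $cn\to0$ and $cn^{3}\to\infty$. Then the maximal number of cooperative states in an SMLEQ, divided by $L$, converges to $1$ in probability.
\end{proposition}

\subsection{Dropping the Refinement}

The restriction to strong equilibria is indispensable. Fix any $\Theta$ and $1\leq m<n$. Let $\sigma=1$ after both histories in $m$ of the states, and $\sigma=0$ in the others. Put the contingencies $(\theta,1)$ of the former states in one cell, and all remaining contingencies in a second cell. The prediction error is zero, so this partition is ML-optimal when $c\leq\frac{m}{n}(1-\frac{m}{n})$. In the first $m$ states, the perceived return to trust is $1>\theta$, and in the others it is $0$. We thus have an MLEQ. For even $n$, half the states can be fully cooperative whenever $c\leq1/4$. This equilibrium is not strong, because it predicts defection at zero-probability contingencies in which players would actually cooperate.

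\section{Conclusion}

The scope for trust in this model is governed by $cn$, the price of a category relative to the probability of a payoff state. Generic environments support up to about $(2cn)^{-1/2}$ cooperative states, and specially structured ones up to a constant times $(cn)^{-2}$. No environment supports any once $cn\geq1$.

Two finer questions remain open. I have not determined which of the two integers in Corollary \ref{cor:two} is correct for every $(c,n)$. Nor do I have a closed form for $I$, or a rate of convergence in Proposition \ref{prop:sharp}.

\section*{Appendix: Proofs}

\subsection*{Lemma \ref{lem:opt}}

A cell of zero mass could be merged with another at no cost in error, so there is none. Merging two sets of masses $a,b$ and means $x,y$ raises the mass-weighted squared error by
\begin{equation}
\psi(a,b)(x-y)^{2}.
\label{ward}
\end{equation}
A merger saves $cn$, which gives (i). In particular, the centers are distinct.

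By (\ref{ward}), removing the contingency in (ii) from cell $j$ lowers the error by $\ell$ times the left-hand side. Adding it to cell $k$ raises the error by $\ell$ times the right-hand side. This gives (ii). Part (iii) is immediate if $y=\mu_{j}$. Otherwise $\ell<M_{j}$, and it follows from (ii). $\blacksquare$

\subsection*{Lemma \ref{lem:graph}}

If $r(\theta)=0$, all the state's mass is on $(\theta,0)$, and $\sigma(\theta,0)=0$. The center nearest to $0$ is $\mu_{0}$.

Let $\theta$ be cooperative. If $\hat\sigma(\theta,1)-\hat\sigma(\theta,0)<\theta$, both positions are $0$, so $r(\theta)=0$. If the difference exceeds $\theta$, both positions are $1$. Both contingencies then lie in cell $N$, and the difference is zero. Hence the difference equals $\theta$. The position $\sigma(\theta,0)$ is weakly below the midpoint of the two centers, while $\sigma(\theta,1)$ is strictly above it by Lemma \ref{lem:opt}(iii).

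The length of an edge identifies its state, so there are no loops or parallel edges. Going around a cycle, the upward and downward steps have equal total length. This produces two distinct subsets of $\Theta$ with the same sum. $\blacksquare$

\subsection*{Lemma \ref{lem:suff}}

By Lemma \ref{lem:opt}(iii), an ML-optimal partition groups the level sets into blocks of consecutive ones, up to contingencies of zero mass. Consider a block of total mass $M$. Let $M_{\leq k}$ and $M_{>k}$ be its masses on the two sides of the gap $d_{k}$. Since $(\mu_{j}-\mu_{i})^{2}\geq\sum_{i\leq k<j}d_{k}^{2}$, the block's error is
\[
\frac{1}{M}\sum_{i<j}M_{i}M_{j}(\mu_{j}-\mu_{i})^{2}\geq\sum_{k}\psi(M_{\leq k},M_{>k})d_{k}^{2}\geq\sum_{k}\psi(M_{k},M_{k+1})d_{k}^{2},
\]
where $k$ ranges over the gaps inside the block. Each cell saved thus costs at least $cn$ in error, and strictly more under strict inequalities. Finally, in the level-set partition every contingency is located at its own center. $\blacksquare$

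\subsection*{Proposition \ref{prop:generic}}

In this proof, multiply all positions, centers and gaps by $L$. Positions now lie in $[0,L]$, each cell costs $1/2$, and Lemma \ref{lem:opt}(i) reads $\psi(M_{k},M_{k+1})d_{k}^{2}\geq1/2$. For an edge with lower position $x$, upper position $y$ and upper mass $r$, (\ref{rate}) gives
\begin{equation}
(1-r)x=r(L-y).
\label{flow}
\end{equation}
I use two elementary implications, valid for $a,b,d,s>0$ and $\alpha,\beta\geq0$:
\begin{align}
ad^{2}\geq s/2\ &\Longrightarrow\ d+\alpha a\geq\tfrac32(s\alpha)^{1/3},\label{am1}\\
\psi(a,b)d^{2}\geq s/2\ &\Longrightarrow\ d+\alpha a+\beta b\geq\tfrac32\big[s(\sqrt\alpha+\sqrt\beta)^{2}\big]^{1/3}.\label{am2}
\end{align}
The first is the AM--GM inequality for $d/2$, $d/2$ and $\alpha s/(2d^{2})$. The second follows from it, since $\alpha a+\beta b\geq(\sqrt\alpha+\sqrt\beta)^{2}\psi(a,b)$ by Cauchy--Schwarz. For $s=1$, the right-hand side of (\ref{am2}) is at least the following:
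\[
\begin{array}{c|ccccc}
(\alpha,\beta)&(\frac14,\frac14)&(\frac14,\frac12)&(\frac14,\frac19)&(0.175,0.175)&(0.223,0.223)\\ \hline
\text{bound}&1.5&1.7005&1.3283&1.33&1.4439
\end{array}
\]

Consider an SMLEQ with exactly $m\geq2$ cooperative states. It suffices for the first claim to show that $L>m$. Since the graph is a forest, $N\geq m$.\bigskip

\noindent\textbf{Step 1}: \textit{An accounting identity.}

\noindent Let $W$ be the mass that cooperative states put in cell $0$, and let $t=L-\mu_{N}$. Define
\[
B=\mu_{1}+\frac{M_{1}}{4},\qquad E_{k}=d_{k}+\frac{M_{k}+M_{k+1}}{4}-\frac32,
\]
\[
\Delta=B+\sum_{k=1}^{N-1}E_{k}+\frac{M_{N}}{4}+t+\frac{W}{2}.
\]
We have $L=\mu_{1}+\sum_{k=1}^{N-1}d_{k}+t$. By Lemma \ref{lem:graph}, $m=W+\sum_{k=1}^{N}M_{k}$. Therefore,
\[
L-m=\Delta+\tfrac32(N-m-1).
\]
By (\ref{am2}), $E_{k}\geq0$. Since $M_{1}\mu_{1}^{2}\geq M_{1}d_{0}^{2}\geq1/2$, (\ref{am1}) gives
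\[
B\geq B_{0}:=\tfrac32\cdot4^{-1/3}\in(0.9449,\,0.945).
\]
If $N>m$, we are done. So let $N=m$, in which case the graph is a tree on all the cells. Assume that $\Delta\leq3/2$. Steps 2--4 derive a contradiction. $\square$\bigskip

\noindent\textbf{Step 2}: \textit{Positions outside cell $0$ exceed $0.18$, and positions outside cells $0$ and $1$ exceed $1/2$.}

\noindent From now on write $a=M_{N-1}$, $b=M_{N}$ and $d=d_{N-1}$. By (\ref{am2}), $E_{N-1}+b/4>0.2$, hence $B<1.3$. On the other hand, $B\geq\mu_{1}+1/(8\mu_{1}^{2})$, which exceeds $1.32$ when $\mu_{1}\leq0.36$. Thus $\mu_{1}>0.36$ and $M_{1}<4$. The latter gives $d_{1}\geq(2M_{1})^{-1/2}>0.35$. By assignment to a nearest center, the two kinds of positions are at least $\mu_{1}/2$ and $\mu_{1}+d_{1}/2$, respectively. $\square$\bigskip

Since $bt$ is the mass-weighted sum of the distances from $L$ in cell $N$, (\ref{flow}) implies the following. If an edge at cell $N$ has lower mass $\ell$ and lower position $x$, then
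\begin{equation}
b\geq1-\ell\qquad\text{and}\qquad bt\geq\ell x.
\label{top}
\end{equation}

\noindent\textbf{Step 3}: \textit{Cell $0$ is not linked to any cell $j<N$.}

\noindent Suppose it is. Let this edge have lower position $x$, upper position $y=L-v$, and upper mass $r>0$. It contributes $1-r$ to $W$.

The tree also has an edge at cell $N$, necessarily a different one. Let $\ell$ be its lower mass. If its lower end is in cell $0$, it contributes $\ell$ to $W$, and $b/4+\ell/2\geq1/4$. Otherwise, Step 2 and (\ref{top}) give
\[
\frac b4+t\geq\frac b4+0.18\,\frac{1-b}{b}\geq2\sqrt{0.045}-0.18>0.244.
\]
In either case, with $T=a+b$,
\begin{equation}
\Delta\geq B+\Big(d+\frac T4-\frac32\Big)+0.744-\frac r2.
\label{caseA}
\end{equation}
Since $d+0.175T\geq1.33$, this yields $\Delta\geq1.5189+0.075T-r/2$. Hence $r>0.15T$.

I claim that $v\geq\frac{13}{23}d$. This is clear if $y\leq\mu_{N-1}$. Otherwise $j=N-1$, $r<a$ and $y<\mu_{N}$. Lemma \ref{lem:opt}(ii) then gives
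\[
\Big(\frac{\mu_{N}-y}{y-\mu_{N-1}}\Big)^{2}\geq\frac{a}{a-r}\cdot\frac{b+r}{b}\geq\Big(1+\frac ra\Big)\Big(1+\frac rb\Big)\geq\Big(1+\frac{2r}{T}\Big)^{2}>1.3^{2},
\]
where the third inequality uses $ab\leq T^{2}/4$. So $v\geq\mu_{N}-y\geq\frac{13}{23}d$, as claimed. Because $d^{2}\geq2/T$, it follows that $v^{-2}<1.57T$.

By (\ref{flow}), $r=x/(x+v)$. Apply AM--GM first to $x,v/2,v/2$, and then to $3.6x$, $3.6x$, $4/(3.6v)^{2}$:
\[
r\leq\frac13\Big(\frac{4x^{2}}{v^{2}}\Big)^{1/3}\leq\frac19\Big(7.2x+\frac{4}{(3.6v)^{2}}\Big)\leq0.8x+0.054T.
\]
Moreover, $x\leq\mu_{0}+d_{0}/2$. So by (\ref{am1}),
\[
B-0.4x\geq0.8\Big(d_{0}+\frac{5}{16}M_{1}\Big)\geq1.2\Big(\frac{5}{16}\Big)^{1/3}>0.8143.
\]
Substituting in (\ref{caseA}),
\[
\Delta\geq0.8143+(d+0.223T-1.5)+0.744\geq1.5022,
\]
a contradiction. $\square$\bigskip

\noindent\textbf{Step 4}: \textit{Cell $N$ is not the only neighbor of cell $0$.}

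\noindent Suppose it is, and let $\omega$ be the lower mass of the edge joining them. Since $N\geq2$ and the graph is connected, cell $N$ is also linked to some cell $j\in\{1,\ldots,N-1\}$. Let this second edge have lower mass $\ell$ and lower position $x$. Put $b'=b+\omega$. Then $b'\geq2-\ell\geq1$, $W\geq\omega$, and $t\geq\ell x/b'$ by (\ref{top}). Using $d+a/4+b/9\geq1.3283$, we obtain
\begin{equation}
E_{N-1}+\frac b4+t+\frac W2\geq-0.1717+\frac{7}{18}b'+\frac{\ell x}{b'}.
\label{caseB}
\end{equation}
Note also that
\begin{equation}
\frac{7}{18}b'+\frac{\ell}{2b'}\geq\frac{7}{18}b'+\frac1{b'}-\frac12\geq2\sqrt{\frac{7}{18}}-\frac12>0.7472.
\label{half}
\end{equation}
If $x\geq1/2$ or $\ell=0$, these inequalities give $\Delta\geq0.9449-0.1717+0.7472=1.5204$, a contradiction.

Now let $x<1/2$ and $\ell>0$. By Step 2, $j=1$. We cannot have $M_{1}=\ell$, since that would give $M_{1}\mu_{1}^{2}=\ell x^{2}<1/2$. Thus, the rest of cell $1$ has mass $a'=M_{1}-\ell>0$. Let $z$ be its mean position, so that $z<\mu_{2}$. This remaining mass comes from other edges at cell $1$, which can lead neither to cell $0$ nor to cell $N$. Hence $N\geq3$, and $E_{1}$ and $E_{N-1}$ are different terms of $\Delta$.

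Consider the deviation that splits cell $1$, merges the contingency at $x$ with cell $0$, and merges the rest with cell $2$. It saves one cell. Splitting does not raise the error. The first merger raises it by at most $\ell x^{2}$, because $0\leq\mu_{0}\leq x$. So, with $s=1-2\ell x^{2}\in(\frac12,1]$, ML-optimality requires
\[
\psi(a',M_{2})(\mu_{2}-z)^{2}\geq s/2.
\]
By convexity, $a'z^{2}+\ell x^{2}\geq M_{1}\mu_{1}^{2}\geq1/2$, that is, $a'z^{2}\geq s/2$. Therefore, (\ref{am1}) and (\ref{am2}) give
\[
B+E_{1}+\frac32=\Big(z+\frac{a'}4\Big)+\Big(\mu_{2}-z+\frac{a'+M_{2}}4\Big)+\frac\ell2\geq\Big(B_{0}+\frac32\Big)s^{1/3}+\frac\ell2.
\]
By concavity, $s^{1/3}\geq1-0.413(1-s)$ on $[\frac12,1]$. It follows that
\[
B+E_{1}\geq B_{0}+\ell\big(\tfrac12-2.02x^{2}\big).
\]
Adding (\ref{caseB}),
\[
\Delta\geq B_{0}-0.1717+\frac7{18}b'+\ell\Big[\frac{x}{b'}+\frac12-2.02x^{2}\Big].
\]
The bracket is concave in $x$. At both $x=0$ and $x=1/2$, it is at least $1/(2b')-0.005$. By (\ref{half}), $\Delta\geq1.5204-0.005>3/2$, a contradiction. $\square$\bigskip

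\noindent\textbf{Step 5}: \textit{Completing the proof.}

\noindent Cell $0$ has a neighbor in the tree, so Steps 3 and 4 cannot both hold. Hence $\Delta>3/2$ and $L>m$.

For the second claim, let $m=n\geq2$, so that $N\geq n$. Apply (\ref{am2}) to all $N$ gaps, giving weight $1/2$ to $M_{0}$ and $M_{N}$, and weight $1/4$ to each appearance of another mass:
\[
L+\frac n2\geq\sum_{k=0}^{N-1}d_{k}+\frac12\sum_{k=0}^{N}M_{k}\geq\frac32(N-2)+2\cdot1.7005>\frac32n+0.4.\quad\blacksquare
\]

\subsection*{Proposition \ref{prop:attain}}

\noindent\textbf{Step 1}: \textit{A construction that is robust to perturbing $\Theta$.}

\noindent Fix $1\leq m\leq n$, $s\in(0,1)$, and $0=z_{0}<z_{1}<\cdots<z_{m}=1$. Let $r_{0}=0$, and $r_{k}=z_{k}/(z_{k}+1-z_{k+1})$ for $1\leq k<m$. Define
\[
M_{0}=n-m+1-s,\qquad M_{k}=r_{k-1}+1-r_{k}\quad(1\leq k<m),\qquad M_{m}=r_{m-1}+s.
\]
Suppose these numbers are positive and
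\begin{equation}
\psi(M_{k},M_{k+1})(z_{k+1}-z_{k})^{2}>cn\qquad(0\leq k<m).
\label{strict}
\end{equation}
I claim that the following holds for small $\delta>0$. If $\Theta$ contains distinct states $\theta_{0},\ldots,\theta_{m-1}$ with $\theta_{0}>1-\delta$ and $|\theta_{k}-(z_{k+1}-z_{k})|<\delta$ for $k\geq1$, then there is an SMLEQ in which exactly these states are cooperative.

Define $\varepsilon>0$ by $1-\theta_{0}=\varepsilon(1-s)(1+s/M_{0})$. Let $\mu_{m}=1-(1-s)\varepsilon$, and $\mu_{k}=\mu_{k+1}-\theta_{k}$ for $1\leq k<m$. Set
\[
\sigma(\theta_{0},0)=s\varepsilon,\quad\sigma(\theta_{0},1)=\mu_{m},\quad\sigma(\theta_{k},0)=\mu_{k},\quad\sigma(\theta_{k},1)=\mu_{k+1}\quad(1\leq k<m),
\]
and $\sigma=0$ in all other states. Let cell $0$ consist of the contingencies at positions $0$ and $s\varepsilon$. For $k\geq1$, let cell $k$ consist of those at $\mu_{k}$.

We have $r(\theta_{0})=s$. So cell $0$ has center $\mu_{0}=(1-s)s\varepsilon/M_{0}$, and $\mu_{m}-\mu_{0}=\theta_{0}$. Players are thus indifferent in states $\theta_{0},\ldots,\theta_{m-1}$, and strictly prefer action $0$ elsewhere. For small $\delta$, every contingency is assigned to its nearest center.

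It remains to check ML-optimality. By Lemma \ref{lem:opt}(iii), it suffices to compare the finitely many groupings of level sets into consecutive blocks. As $\delta\to0$, the centers and masses of the cells converge to $z_{k}$ and $M_{k}$, and the value of each grouping converges. In the limit, a grouping that separates the levels $0$ and $s\varepsilon$ is strictly improved by moving the latter into the block of the former. This move adds no error there, and it either saves a cell or reduces the error of the block that is left. Among the remaining groupings, ours is the unique minimizer in the limit, by (\ref{strict}) and Lemma \ref{lem:suff}. It is therefore optimal for small $\delta$. $\square$\bigskip

\noindent\textbf{Step 2}: \textit{Part (i).}

\noindent Take $z_{k}=k/m$ and $s=1/(m-1)$. Then $r_{k}=k/(m-1)$, and all $M_{k}$ are at least $(m-2)/(m-1)$. So (\ref{strict}) follows from the hypothesis. $\square$\bigskip

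\noindent\textbf{Step 3}: \textit{Part (ii).}

\noindent Let $u=1+0.501/m$ and
\[
\Lambda=0.71+(m-2)u+0.867<m+0.08\leq L.
\]
Let the first gap be $0.71/\Lambda$, the last gap $0.867/\Lambda$, and all others $u/\Lambda$. Take $s=1-1/m$. For (\ref{strict}), it suffices that $\psi(M_{k},M_{k+1})\Lambda^{2}(z_{k+1}-z_{k})^{2}>1/2$. Direct substitution gives $M_{m}=1+s$ and
\[
M_{1}=1-\frac{0.71}{\Lambda-u},\qquad M_{m-1}=1-\frac{0.867}{\Lambda-u},\qquad M_{k}=1-\frac{u}{\Lambda-u}\quad(1<k<m-1).
\]
For the interior gaps, the expression in question is at least
\[
\frac{u^{2}}{2}\Big(1-\frac{u}{\Lambda-u}\Big)=\frac12\Big(1+\frac{0.002}{m}+O(m^{-2})\Big).
\]
As $m$ and $n-m$ tend to infinity, it tends to $0.71^{2}>1/2$ for the first gap, and to $\frac23\cdot0.867^{2}>1/2$ for the last. $\blacksquare$

\subsection*{Corollary \ref{cor:two}}

The upper bound is Proposition \ref{prop:generic}. Let $m=\min\{n,\lceil L\rceil-2\}$, so that $m\geq3$ and $L>m+1$. The number $m^{2}(m-1)/(m-2)$ is at most $(m+1)^{2}$ when $m\geq4$, and equals $18$ when $m=3$. In both cases it is below $L^{2}$. So Proposition \ref{prop:attain}(i) applies, and its open set contains a generic $\Theta$. $\blacksquare$

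\subsection*{Proposition \ref{prop:any}}

Consider an SMLEQ with $m\geq1$ cooperative states. By Lemma \ref{lem:graph}, $m\leq N(N+1)/2$ and $\sum_{k\geq1}M_{k}\leq m$.

If $N=1$, then $m=1$, $M_{1}\leq1$ and $d_{0}<1$. Lemma \ref{lem:opt}(i) gives $cn<M_{1}(n-M_{1})/n$. The right-hand side is below $1$, and it is at most $(n-1)/n$ when $n\geq2$.

If $N\geq2$, rescale as in the proof of Proposition \ref{prop:generic}, and let $A=N-\frac12$. For any $\alpha>0$, (\ref{am1}) and (\ref{am2}) give
\[
L+2\alpha m\geq(d_{0}+\alpha M_{1})+\sum_{k=1}^{N-1}\big[d_{k}+\alpha(M_{k}+M_{k+1})\big]\geq\tfrac32(4\alpha)^{1/3}A.
\]
Choosing $4\alpha=(A/m)^{3/2}$ yields $L^{2}\geq A^{3}/m$, that is, $cn\leq m/(2A^{3})$. Since $m/A^{2}\leq N(N+1)/(2A^{2})\leq4/3$ and $A\geq3/2$,
\[
cn\sqrt m\leq\frac12\Big(\frac43\Big)^{3/2}<1\qquad\text{and}\qquad cn\leq\frac49<\frac12.
\]
This proves (i) and the necessity part of (ii).

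For sufficiency, use Step 1 of the proof of Proposition \ref{prop:attain} with $m=1$. Condition (\ref{strict}) reads $c<s(n-s)/n^{2}$, which holds for $s$ close to $1$. $\blacksquare$

\subsection*{Lemma \ref{lem:phi}}

Write $\mathcal Af(x)=\int_{0}^{1}w(x,y)f(y)\,dy$. For bounded measurable $f$, the function $\mathcal Af$ is continuous, by dominated convergence. Integration gives
\[
\mathcal A1(x)=1+x\ln x+(1-x)\ln(1-x)\geq1-\ln2.
\]
The map $f\mapsto\sqrt{\mathcal Af}$ is monotone and homogeneous of degree $1/2$. It is therefore a contraction with modulus $1/2$ on the strictly positive continuous functions, under the complete metric $\max|\ln f-\ln g|$ (a standard device, due to Thompson (1963)). This gives existence and uniqueness of $\phi$.

Suppose $f^{2}\leq\mathcal Af$ almost everywhere, and let $\lambda$ be the essential supremum of $f/\phi$. Then $f^{2}\leq\lambda\mathcal A\phi=\lambda\phi^{2}$ almost everywhere. So $\lambda^{2}\leq\lambda$, that is, $\lambda\leq1$.

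Evaluating (\ref{phi}) at a minimum of $\phi$ gives $\phi\geq1-\ln2$. Since $w(x,y)+w(y,x)=1$, we have $\int\phi^{3}=\int\phi\,\mathcal A\phi=I^{2}/2$. The function $\phi$ is not constant, because $\mathcal A1$ is not. Jensen's inequality gives $I^{3}<I^{2}/2$. $\blacksquare$

\subsection*{Proposition \ref{prop:sharp}}

Write $\gamma=2cn$. Positions are on their original scale, $[0,1]$.\bigskip

\noindent\textbf{Step 1}: \textit{Along any sequence of SMLEQ whose number $m$ of cooperative states tends to infinity, $\limsup\gamma\sqrt{2m}\leq I$.}

\noindent Since $\sqrt{2m}\leq N+1$, we have $N\to\infty$, and it suffices to show that $\limsup\gamma N\leq I$. Each cell has at most $N$ edges, so $M_{k}\leq N$ for $k\geq1$. Lemma \ref{lem:opt}(i) gives
\begin{equation}
d_{k}\geq\sqrt{\gamma/N}\qquad(1\leq k<N).
\label{gap}
\end{equation}
The gaps sum to at most $1$, hence $\gamma N$ is bounded. Pass to a subsequence along which $\gamma N\to J$, where we may assume $J>0$, and along which the uniform distribution on $\{\mu_{1},\ldots,\mu_{N}\}$ converges weakly. By (\ref{gap}), the limit has a density $f\leq J^{-1/2}$. I will show that
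\begin{equation}
Jf^{2}\leq\mathcal Af\quad\text{almost everywhere.}
\label{sub}
\end{equation}
Lemma \ref{lem:phi} then gives $Jf\leq\phi$, and integration gives $J\leq I$.

Fix a Lebesgue point $x\in(0,1)$ of $f$, and $\varepsilon>0$. The function $w$ is bounded, and it is jointly continuous at $(x,y)$ for every $y\neq x$. We can therefore choose $\delta>0$ and a continuous $g\geq0$ such that $\int gf\leq\mathcal Af(x)+\varepsilon$ and
\[
w(x',y')\leq g(y)\quad\text{whenever }|x'-x|\leq2\delta\text{ and }|y'-y|\leq\delta.
\]
Call a cell \textit{wide} if it contains a position more than $\delta$ away from its center. All points strictly between that position and the center are closer to this center than to any other. These intervals are disjoint, so at most $1/\delta$ cells are wide.

Let $k\geq1$ be a cell that is not wide, with $|\mu_{k}-x|\leq\delta$. An edge from $k$ to a cell $j\geq1$ that is not wide contributes at most $g(\mu_{j})$ to $M_{k}$. There are at most $1+1/\delta$ other edges at $k$. Thus, far enough along the sequence and simultaneously for all such $k$,
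\[
M_{k}\leq1+\frac1\delta+\sum_{j=1}^{N}g(\mu_{j})\leq NQ,\qquad\text{where }Q=\mathcal Af(x)+2\varepsilon.
\]
By Lemma \ref{lem:opt}(i), the gap between two consecutive cells of this kind is at least $\sqrt{\gamma/(NQ)}$. Hence, an open interval $U\subset(x-\delta,x+\delta)$ contains at most
\[
1+\frac2\delta+|U|\sqrt{\frac{NQ}{\gamma}}
\]
of the centers $\mu_{1},\ldots,\mu_{N}$. Dividing by $N$ and passing to the limit, $\int_{U}f\leq|U|\sqrt{Q/J}$. Shrink $U$ to $x$, and then let $\varepsilon\to0$, to obtain (\ref{sub}). $\square$\bigskip

\noindent\textbf{Step 2}: \textit{Let $0<J<I$. For all large $m$, all $n\geq m$, and all $c$ with $\gamma\sqrt{2m}\leq J$, some $\Theta$ admits an SMLEQ with exactly $m$ cooperative states.}

\noindent Choose $J'\in(J,I)$. The density $\phi/I$ satisfies $\mathcal A(\phi/I)=I(\phi/I)^{2}$. Let $f$ be its restriction to $[\varepsilon,1-\varepsilon]$, renormalized to be a probability density. For small $\varepsilon>0$, we have $\mathcal Af\geq J'f^{2}$ on this interval. Fix such an $\varepsilon$.

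Let $K$ be the least integer with $\binom K2\geq m$, so that $K\sim\sqrt{2m}$. Take the $k/(K+1)$-quantiles of $f$, for $k=1,\ldots,K$. Perturb each by less than $K^{-2}$, to obtain points $z_{k}$ whose pairwise differences are all distinct. From the set of all pairs, delete $\binom K2-m<K-1$ pairs of the form $\{k,k+1\}$. Apply the pair construction to the remaining $m$ pairs.

Each point loses at most two pairs. The function $w(x,\cdot)$ is monotone on either side of $x$, so its total variation is bounded uniformly in $x$. The empirical distribution function of the points is within $O(1/K)$ of the distribution function of $f$. Therefore, uniformly in $k$, the mass at $z_{k}$ and the following gap are
\[
M_{k}=K\,\mathcal Af(z_{k})+O(1),\qquad z_{k+1}-z_{k}=\frac{1+o(1)}{Kf(z_{k})}.
\]
Since $f$ and $\mathcal Af$ are continuous and positive on $[\varepsilon,1-\varepsilon]$, for large $m$ we get
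\[
\psi(M_{k},M_{k+1})(z_{k+1}-z_{k})^{2}=(1+o(1))\frac{\mathcal Af(z_{k})}{2Kf(z_{k})^{2}}\geq\frac{J}{2\sqrt{2m}}\geq cn.
\]
If $n>m$, there is also a cell at $0$, of mass at least $1$. The corresponding expression for this cell and its neighbor is at least $\varepsilon^{2}/2$ for large $m$, which also exceeds $cn$. Lemma \ref{lem:suff} applies. $\square$\bigskip

Steps 1 and 2 give the formula for $\bar c(n,m)$. Because Step 2 covers all smaller values of $c$, solving for $m$ subject to $m\leq n$ gives the second claim. $\blacksquare$

\subsection*{Proposition \ref{prop:random}}

The hypotheses say that $L\to\infty$ and $n/L\to\infty$. Almost surely $\Theta$ is generic, so the upper bound follows from Proposition \ref{prop:generic}.

Fix an integer $q\geq5$. Let $K=qb$, where $b$ is the largest integer with
\[
qb+1\leq L(1-2/q)\sqrt{1-4/q}.
\]
Give each index $k\in\{1,\ldots,K\}$ the target position $k/(K+1)$. For $1\leq i<q$ and $1\leq j\leq b$, pair $ib+1-j$ with $ib+j$, and call $j$ the \textit{rank} of this pair. The pairs form $b$ disjoint increasing paths. Each path visits each of the $q$ consecutive blocks of $b$ indices once, and each rank occurs $q-1$ times.

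Call rank $j$ \textit{available} if at least $q-1$ elements of $\Theta$ lie within $1/(q^{2}(K+1))$ of $(2j-1)/(K+1)$. These intervals are disjoint. The number of draws in each is binomial, with mean $2n/(q^{2}(K+1))\to\infty$. So each rank is available with probability tending to one, uniformly in $j$. By Markov's inequality, the fraction of paths all of whose ranks are available tends to one in probability. Keep these paths, and assign to their pairs distinct costs from the corresponding intervals.

Place the first point of each retained path at its target, and let the assigned costs determine the other points. Every point is then within $1/(q(K+1))$ of its target. Apply the pair construction, using the remaining elements of $\Theta$ as the non-cooperative states. All gaps, including the one above $0$, are at least $(1-2/q)/(K+1)$.

A pair with positions $x<y$ has $y-x<2/q$. Its cooperation rate lies in $[x,y]$, because $r=ry+(1-r)x$. An interior point of a path thus has mass at least $1-4/q$. The same bound holds for the two endpoints, since the first pair of a path lies below $4/q$ and the last lies above $1-4/q$. The cell at $0$ has mass at least $1$, since $n>K$ eventually. By the choice of $b$, the inequalities of Lemma \ref{lem:suff} hold.

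The number of cooperative states, divided by $L$, converges in probability to $(1-1/q)(1-2/q)\sqrt{1-4/q}$. Since $q$ is arbitrary, the result follows. $\blacksquare$

\end{document}
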